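\documentclass{amsproc}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\F{\mathbb F}
\def\fp{\mathfrak p}
\def\fg{\mathfrak g}
\def\fh{\mathfrak h}
\def\fc{\mathfrak c}
\def\fz{\mathfrak z}
\def\fsl{\mathfrak{sl}_2}
\def\cF{\mathcal F_{E_1,E_2}}
\def\Nr{\operatorname{N}}
\def\Gal{\operatorname{Gal}}
\def\Frob{\operatorname{Frob}}
\def\GL{\operatorname{GL}}
\def\PGL{\operatorname{PGL}}
\def\SO{\operatorname{SO}}
\def\Ad{\operatorname{Ad}}
\def\ad{\operatorname{ad}}
\def\Fix{\operatorname{Fix}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}

\begin{document}

\title{Uniform power-saving bounds for the Frobenius fields shared by two elliptic curves}
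\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E_1,E_2$ be elliptic curves over a number field $K$ which are not potentially isogenous and do not both have complex multiplication. Let $\cF(x)$ count the primes of norm at most $x$ at which their Frobenius fields agree. We show that:
(i) $\cF(x)\ll x^{23/24}/(\log x)^{2/3}$, using the recently announced zero-free half-plane for Dedekind zeta functions;
(ii) $\cF(x)\ll x^{5/6}/(\log x)^{2/3}$ under the Generalized Riemann Hypothesis for these functions;
(iii) $\cF(x)\ll x^{1/2+\varepsilon}$ under square-root cancellation in certain character sums.
Parts (i) and (ii) improve bounds of Cojocaru, Hinz, and Wang. We prove them with absolute constants and an explicit logarithmic dependence on the conductors and the discriminant, and deduce an effective form of the isogeny criterion of Kulkarni, Patankar, and Rajan.
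\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a number field of degree $n_K$ and discriminant $d_K$, and let $E_1,E_2$ be elliptic curves over $K$ whose conductors have norms $N_1,N_2$. At a prime $\fp$ of good reduction, the Frobenius of $E_j$ has characteristic polynomial $X^2-a_\fp(E_j)X+\Nr\fp$. A root $\pi_\fp(E_j)$ of this polynomial generates the \emph{Frobenius field} of $E_j$ at $\fp$. Call $\fp$ \emph{good} if both curves have good reduction there, and put
\[
\cF(x):=\#\{\fp \text{ good}:\ \Nr\fp\le x,\ \Q(\pi_\fp(E_1))=\Q(\pi_\fp(E_2))\}.
\]

Suppose for now that neither curve has complex multiplication (CM). Kulkarni, Patankar, and Rajan \cite{KPR} proved that $\cF(x)=o(x/\log x)$ unless the curves are \emph{potentially isogenous}, that is, isogenous over $\overline K$. The expected bound \cite[Conjecture 1]{KPR} is
\begin{equation}\label{conj}
\cF(x)\ll_{E_1,E_2,K} \frac{x^{1/2}}{\log x}.
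\end{equation}
Under the Generalized Riemann Hypothesis for Dedekind zeta functions (GRH), Serre indicated an argument leading to the exponent $11/12$ (see \cite[p.~1174]{CFM}). Baier and Patankar \cite{BP} obtained conditional and unconditional bounds over $\Q$ from the square sieve. For arbitrary $K$, Cojocaru, Hinz, and Wang \cite[Theorem 1]{CHW} bounded $\cF(x)$ by
\[
\frac{x(\log\log x)^{1/9}}{(\log x)^{19/18}},\qquad \frac{x^{6/7}}{(\log x)^{5/7}},\qquad x^{2/3}(\log x)^{1/3},
\]
up to constants depending on $E_1,E_2,K$. The first bound is unconditional, the second assumes GRH, and the third also assumes Artin's Holomorphy Conjecture and a Pair Correlation Conjecture (PCC). For $K=\Q$, Wong's method \cite[Theorem 1.11]{Wo} gives $x^{5/6}/(\log x)^{1/3}$ under a different hypothesis, the Riemann Hypothesis for the Rankin--Selberg convolutions of the symmetric power $L$-functions of $E_1$ and $E_2$.

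For $1/2\le\theta<1$, consider the statement
\begin{center}
$Z(\theta)$: \quad for every number field $L$, the function $\zeta_L(s)$ has no zero with $\Re s>\theta$.
\end{center}
Thus $Z(1/2)$ is GRH. Building on \cite{OAI}, Cureton and Thorner \cite{CT} recently obtained $Z(\theta)$ for some $\theta<1$. The Main Theorem of Liu \cite{Liu} gives $Z(\theta)$ with $\theta=0.87488\ldots$, and hence $Z(7/8)$. These three works are preprints. We quote $Z(7/8)$ from \cite{Liu}, and use it only in part (i) below and in the corresponding case of Corollary \ref{criterion}.

Our main result follows. The square-root cancellation hypothesis SRC is stated with the notation at the end of this section.

\begin{theorem}\label{main}
Let $E_1,E_2$ be elliptic curves over a number field $K$, not potentially isogenous, with $E_1$ without CM. Put $Q:=\log(8|d_K|N_1N_2)$. The following hold with an absolute, effectively computable constant $\kappa$.
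\begin{enumerate}
\item[(i)] For every $x\ge Q^8$,
\[
\cF(x)\le \kappa\,\frac{x^{23/24}(Q+n_K\log x)^{1/3}}{\log x}.
\]
\item[(ii)] Under GRH, for every $x\ge Q^2$,
\[
\cF(x)\le \kappa\,\frac{x^{5/6}(Q+n_K\log x)^{1/3}}{\log x}.
\]
\item[(iii)] Under SRC, for every $\varepsilon>0$,
\[
\cF(x)\ll_{E_1,E_2,K,\varepsilon}x^{1/2+\varepsilon}.
\]
\end{enumerate}
\end{theorem}

\begin{remark}
In general, $Z(\theta)$ gives the exponent $(2+\theta)/3$ for $x\ge Q^{1/(1-\theta)}$. Once $Z(\theta)$ is available, the earlier Chebotarev arguments also yield some power saving. The contributions of this paper are the better exponent and the uniformity. Neither $\kappa$ nor the range of $x$ involves the heights of the curves or the index of their Galois image. One cannot allow both curves to have CM, since two CM curves over $\Q$ are simultaneously supersingular at a positive proportion of the primes.
\end{remark}

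\begin{remark}
We do not prove \eqref{conj}. Part (iii) reaches its exponent, but under a strong hypothesis which differs from that of \cite{CHW}. The purpose of PCC in \cite{MMW,CHW} is to obtain estimates that do not grow with the degree of a character, and SRC assumes such an estimate directly. We avoid PCC because the range $0\le Y\le A\chi(1)n_K\log T$ in its formulation in \cite{CHW} is too wide. At $Y=0$, Cauchy--Schwarz over unit intervals shows that the pair correlation sum of the trivial character is $\gg T(\log T)^2$, while PCC would make it $O(T\log T)$.

The exponent $1/2$ cannot be lowered. Take $K=\Q(i)$ and $j(E_1)=1/(2+i)$, and let $E_2$ be the conjugate of $E_1$. The two $j$-invariants are non-integral at different primes, so the curves have no CM and are not potentially isogenous. They have equally many points modulo each good inert prime, so $\cF(x)\gg x^{1/2}/\log x$.
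\end{remark}

In Section \ref{sec-criterion} we apply our estimates to make the criterion of \cite{KPR} effective.

Parts (i) and (ii) rest on a result about $\ell$-adic groups. Throughout, $\ell:=13$, so that $\Z_\ell$ contains the group $\mu_{12}$ of twelfth roots of unity. Let $V:=M_2(\Q_\ell)$, with the quadratic form $\det$. A pair $(g_1,g_2)\in\GL_2(\Z_\ell)^2$ with $\det g_1=\det g_2$ acts on $V$ by $v\mapsto g_2vg_1^{-1}$. These maps form a compact subgroup $\Omega$ of $\SO(V)\cap\GL_4(\Z_\ell)$. Its Lie algebra is $\fsl\oplus\fsl$, acting by $(X_1,X_2)v=X_2v-vX_1$. Call a closed subgroup of $\Omega$ \emph{admissible} if its Lie algebra is $\fg=\fsl\oplus\fg_2$, where $\fg_2$ is $\fsl$ or a Cartan subalgebra of $\fsl$.

\begin{theorem}\label{majorant}
There is an absolute, effectively computable constant $c$ with the following property. Let $G$ be admissible and let $R\ge1$ be a power of $\ell$. Then $G$ has an open normal subgroup $H$ and finitely many subgroups $U_i\supseteq H$, with weights $w_i>0$, such that
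\[
[G:H]\le cR^6,\qquad [G:U_i]\le cR^3,\qquad \sum_i w_i\le \frac cR,
\]
and such that every $g\in G$ having an eigenvalue in $\mu_{12}$ on $V$ satisfies
\[
\sum_i w_i\Fix(g,G/U_i)\ge1 .
\]
\end{theorem}

\begin{remark}
Working in a single $\ell$-adic tower goes back to Serre \cite{Se81}. Passing to subgroups to sharpen Chebotarev bounds is an idea of Murty, Murty, and Saradha \cite{MMS}, and Bella\"iche \cite{Be} studied how the error term depends on the character expansion of a class function. Theorem \ref{majorant} uses only permutation characters, so Artin's conjecture is not needed. The fields $\Q(i)$ and $\Q(\sqrt{-3})$ need no separate treatment, and $c$ does not depend on $G$.
\end{remark}

\medskip
\noindent\textbf{Notation}

\noindent$\bullet$ Implied constants are absolute and effectively computable unless a dependence is indicated. We write $\pi_L(x)$ for the number of primes of a number field $L$ of norm at most $x$. We use Minkowski's bound $n_L\ll\log(3|d_L|)$ freely; in particular $n_K\ll Q$.

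\noindent$\bullet$ $\Fix(g,S)$ is the number of fixed points of $g$ on a finite set $S$.

\noindent$\bullet$ For a rational prime $q$, let $\mathcal P(x,q)$ be the set of good degree one primes $\fp\nmid q$ with $\Nr\fp\le x$. Let $\gamma_j(\fp)\in\PGL_2(\F_q)$ be the image of $\Frob_\fp$ acting on $E_j[q]$. The pair $E_1,E_2$ satisfies \emph{SRC} if, for every $\varepsilon>0$,
\[
\sum_{\fp\in\mathcal P(x,q)}\chi(\gamma_1(\fp))\overline{\chi(\gamma_2(\fp))}\ll_{E_1,E_2,K,\varepsilon}x^{1/2+\varepsilon},
\]
uniformly for $x\ge2$, primes $2\sqrt x<q\le4\sqrt x$, and irreducible characters $\chi$ of $\PGL_2(\F_q)$ with $\chi(1)>1$.

\section{From shared Frobenius fields to eigenvalues of finite order}

Let $E_1,E_2$ be as in Theorem \ref{main}. Their $\ell$-adic representations have the same determinant, so together they define a continuous homomorphism $\rho:\Gal(\overline K/K)\to\Omega$. It is unramified at the good primes $\fp\nmid\ell$.

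\begin{lemma}\label{frob}
\begin{enumerate}
\item[(i)] The image of $\rho$ is admissible.
\item[(ii)] Let $\fp$ be a good degree one prime at which the Frobenius fields agree. For a suitable choice of roots, $\pi_\fp(E_2)=\xi\,\pi_\fp(E_1)$ with $\xi^{12}=1$. If $\fp\nmid\ell$, then $\rho(\Frob_\fp)$ has an eigenvalue in $\mu_{12}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If neither curve has CM, the Galois image is open in the group of pairs with equal determinants, by the theorems of Serre and Faltings (see \cite[\S6]{Se72} and \cite{Lo}). If $E_2$ has CM, the Lie algebra $\fg$ of the image projects onto $\fsl$ in the first factor and onto a Cartan subalgebra $\fg_2$ in the second \cite{Se72}. Then $[\fg,\fg]=\fsl\oplus0$, so $\fg=\fsl\oplus\fg_2$.

(ii) Since $p=\Nr\fp$ is prime, the common field is imaginary quadratic. Each $\pi_\fp(E_j)$ has norm $p$, so it generates a prime ideal above $p$. After conjugating one root if necessary, the two ideals are equal. The ratio of the roots is then a unit, of order dividing $4$ or $6$. Finally, the eigenvalues of $v\mapsto g_2vg_1^{-1}$ are the ratios of the eigenvalues of $g_2$ to those of $g_1$.
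\end{proof}

\section{Majorants built from permutation characters}

In this section we prove Theorem \ref{majorant}. The guiding case is that of an element of $\SO(V)$ close to $1$ with eigenvalue $1$. It fixes a plane, and hence a non-zero vector in any given hyperplane. Such elements are therefore covered by a two-parameter family of stabilizers, generically of codimension three. Modulo $R$, this should give about $R^2$ subgroups of index $R^3$. To make the count independent of $G$, we define reduction modulo $R$ through Lie lattices attached to $G$ itself.

\subsection{Preliminaries}

Fix an admissible group $G$, with Lie algebra $\fg$, and a power $R$ of $\ell$. The first lemma belongs to Lazard's theory; see \cite{GK} for a general result of this kind. We prove the case that we need.

\begin{lemma}\label{lie}
Let $P$ be an open pro-$\ell$ subgroup of $G$. Then $\fh:=\log P$ is a full $\Z_\ell$-lattice in $\fg$, and $\exp:\fh\to P$ is inverse to $\log$. The set $P[R]:=\exp(R\fh)$ is a normal subgroup of $P$, whose cosets are the sets $\exp(X+R\fh)$ with $X\in\fh$.
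\end{lemma}

\begin{proof}
In a suitable basis of $\Z_\ell^4$, the group $P$ is unitriangular modulo $\ell$. After a diagonal conjugation over $\Q_\ell(\ell^{1/4})$, all entries of $u-1$, for $u\in P$, have valuation at least $1/4>1/(\ell-1)$. In this range $\log$ and $\exp$ converge and are mutually inverse, and the Hausdorff series computes $\log(\exp X\exp Y)$. Define $\fh$ for now as the $\Z_\ell$-span of $\log P$. It lies in the same range and is an $\Ad(P)$-stable full lattice in $\fg$, of rank at most $6$.

Choose a basis of $\fh$ in which $\Ad(P)$ is unitriangular modulo $\ell$. For $u\in P$, the operator $A=\Ad(u)-1$ on $\fh$ satisfies $A^6\equiv0\pmod\ell$, and
\[
\ad(\log u)=\sum_{n\ge1}(-1)^{n-1}A^n/n .
\]
The terms with $n<13$ are integral and strictly triangular modulo $\ell$. The others vanish modulo $\ell$, as $\lfloor n/6\rfloor>v_\ell(n)$. Hence $\fh$ is a Lie ring, and its brackets of length $n$ lie in $\ell^{\lfloor(n-1)/6\rfloor}\fh$.

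The part of degree $n$ of the Hausdorff series is $\ell^{-\lfloor(n-1)/12\rfloor}$ times a $\Z_\ell$-combination of brackets of length $n$ \cite[Ch.~II, \S8]{Bo}. In coordinates on $\fh$, the series therefore has coefficients in $\Z_\ell$ tending to $0$. So $\exp\fh$ is a group containing $P$, and its group law descends to each $\fh/\ell^k\fh$. All assertions will follow once we show that $P=\exp\fh$.

Modulo $\ell$, the terms of degree at least $7$ vanish. Thus the group $\fh/\ell\fh$ is the one attached to this nilpotent Lie algebra, of class less than $\ell$, by the Lazard correspondence. Its subgroups are exactly its Lie subrings \cite[Ch.~10]{Kh}. The image of $P$ is a subgroup that spans $\fh/\ell\fh$, so it is all of $\fh/\ell\fh$. Taking $\ell^k$-th powers, we see that the image of $P$ in $\fh/\ell^{k+1}\fh$ contains $\ell^k\fh/\ell^{k+1}\fh$. By induction $P$ surjects onto every $\fh/\ell^k\fh$, and compactness gives $P=\exp\fh$.
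\end{proof}

The second lemma is a weak algebraic form of a theorem of Oesterl\'e \cite{Oe}. What matters is that the bound does not involve the coefficients of the defining equations.

\begin{lemma}\label{count}
Let $Y\subseteq\mathbb A^m$ be an irreducible closed subvariety over $\Q_\ell$, of dimension $d$ and degree $D$. Its points in $\Z_\ell^m$ occupy at most $\binom md DR^d$ classes modulo $R$.
\end{lemma}

\begin{proof}
Let $F=\Q_\ell(y_1,\dots,y_m)$ be the function field of $Y$. Choose a point $a$ of $Y$ in each occupied class. Put $z_i=(y_i-a_i)/R$ and $A=\Z_\ell[z_1,\dots,z_m]\subset F$. Evaluation at $a$ shows that $\ell$ is not a unit of $A$. A prime $\mathfrak q$ of $A$ minimal over $\ell$ has height one, so by the dimension formula its residue field has transcendence degree $d$ over $\F_\ell$. Choose a set $I$ of $d$ indices such that $z_I=(z_i)_{i\in I}$ is algebraically independent modulo $\mathfrak q$. Choose also a valuation ring $\mathcal V_a$ of $F$ dominating $A_{\mathfrak q}$.

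Every polynomial in $z_I$ over $\Z_\ell$ that is non-zero modulo $\ell$ is a unit of $\mathcal V_a$. Hence $y_I$ is a transcendence basis of $F$, and $\mathcal V_a\cap\Q_\ell(y_I)$ is the discrete valuation ring $\Z_\ell[z_I]_{(\ell)}$. This ring depends only on $I$ and $a_I\bmod R$, which leaves at most $\binom mdR^d$ possibilities. Each has at most $[F:\Q_\ell(y_I)]\le D$ extensions to $F$. Finally, $\mathcal V_a$ determines the class of $a$. Indeed, if $\mathcal V_a=\mathcal V_{a'}$, then $(a_i-a_i')/R\in\mathcal V_a\cap\Q_\ell=\Z_\ell$ for all $i$.
\end{proof}

\begin{lemma}\label{slice}
Let $t\in G$ have finite order, and let $\xi\in\mu_{12}$ be such that $W:=\ker(t-\xi)\ne0$. Let $\fc$ be the centralizer of $t$ in $\fg$. There is a subspace $W_0\subseteq W$ with the following properties.
\begin{enumerate}
\item[(i)] If $X\in\fc$ kills a non-zero vector of $W$, then it kills a non-zero vector of $W_0$.
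\item[(ii)] The closed subvariety $\Sigma_b:=\{v\in\mathbb P(W_0):\dim\fc v\le b\}$ is empty for $b=0$, and has dimension at most $b-1$ for $b=1,2,3$.
\end{enumerate}
\end{lemma}

\begin{proof}
Represent $t$ by a pair $(t_1,t_2)$. The matrix $t_1$ is semisimple, so it commutes with some invertible matrix $X_1\in\fsl$. Then $(X_1,0)\in\fc$ acts invertibly on $V$. Hence $\Sigma_0$ is always empty, and (ii) holds whenever $\dim W_0=1$. Note also that $\fc$ preserves $W$.

Suppose that $\xi=\pm1$. Since $t$ is semisimple and orthogonal, $W$ is non-degenerate. The eigenvalues other than $\pm1$ come in inverse pairs and $\det t=1$, so $\dim W$ is $2$ or $4$. Each $X\in\fc$ is skew on $W$, so its kernel in $W$ has even dimension. Thus any hyperplane $W_0$ of $W$ satisfies (i). For (ii) we may assume that $W=V$, in which case $\fc=\fg$. For $v\neq0$ we then have $\dim\fc v\ge\dim(v\cdot\fsl)=1+\operatorname{rank}v$. So $\Sigma_1$ is empty, $\Sigma_2$ lies in the conic $\det v=0$, and $\Sigma_3$ lies in the plane $\mathbb P(W_0)$.

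Suppose that $\xi\ne\pm1$. Then $W$ is totally isotropic, and we take $W_0=W$. We may assume that $\dim W=2$, and must show that $\Sigma_1$ is finite. The space $W$ consists of the products $e\phi$ of a column $e$ and a row $\phi$, with one of the two factors fixed. If $e$ is fixed, then $t_1$ is scalar. In that case $\fc\supseteq\fsl\oplus0$, and $\fc v=W$ for all $v\ne0$ in $W$. If $\phi$ is fixed, then $t_2$ is scalar, so $\fc$ contains some $(0,X_2)$ with $X_2\ne0$. Moreover, $(X_1,0)$ acts on $W$ as a non-zero scalar. Hence $\fc(e\phi)=W$ unless $e$ lies on one of the at most two eigenlines of $X_2$.
\end{proof}

\subsection{Proof of Theorem \ref{majorant}}

Let $G_1$ be the kernel of $G\to\GL_4(\F_\ell)$, and put $H:=G_1[R]$. By Lemma \ref{lie}, $H$ is an open normal subgroup of $G$ of index $O(R^6)$.

\smallskip
\noindent\emph{Step 1: reduction to boundedly many centralizers.}
Each $g\in G$ factors inside $\overline{\langle g\rangle}$ as $g=t_gu_g$, where $t_g$ has finite order prime to $\ell$ and $u_g$ topologically generates a pro-$\ell$ group. The open pro-$\ell$ group $P=\langle u_g\rangle G_1$ is normalized by $t_g$ and depends only on $gG_1$. If $g'G_1=gG_1$, then $\langle t_g\rangle$ and $\langle t_{g'}\rangle$ are complements to $P$ in $\langle g\rangle G_1$. By the Schur--Zassenhaus theorem they are conjugate under $P$. Since $t_gP=t_{g'}P$, so are $t_g$ and $t_{g'}$. Also, if $gv=\xi v$ with $\xi\in\mu_{12}$, then $u_gv=v$ and $t_gv=\xi v$, because $\ell\nmid12$.

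Consequently, there is a list of at most $12\,|\GL_4(\F_\ell)|$ triples $(P,t,\xi)$ with the following property. Every $g\in G$ with an eigenvalue in $\mu_{12}$ is, for one of these triples, conjugate to $tu$ with $u$ in
\[
\mathcal D:=\{u\in Z:\ u\text{ fixes a non-zero vector of }W\}.
\]
Here $Z$ is the centralizer of $t$ in $P$ and $W=\ker(t-\xi)\neq 0$. Permutation characters are non-negative class functions. So it suffices to treat the elements $tu$, $u\in\mathcal D$, for one triple, and then to add the resulting majorants.

\smallskip
\noindent\emph{Step 2: the subgroups.}
Take $\fc$ and $W_0$ from Lemma \ref{slice}. Put $\fh=\log P$ and $\fz=\fh\cap\fc=\log Z$. For $0\ne v\in W_0$, let $\fh_v$ and $\fz_v$ be the annihilators of $v$ in $\fh$ and $\fz$, and put $b(v)=\dim\fc v$. Since $\fg v\subseteq v^\perp$, the module $\fh/\fh_v$ is free of rank at most $3$. Likewise, $\fz/\fz_v$ is free of rank $b(v)\in\{1,2,3\}$.

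The stabilizer of $v$ in $P$ is $P_v=\exp\fh_v$. The element $t$ normalizes both $P_v$ and $P[R]$, so
\[
U_v:=\langle t\rangle\,P_v\,P[R]
\]
is a subgroup of $G$. It contains $H$, because $G_1\subseteq P$. By Lemma \ref{lie}, $U_v\cap P=\exp(\fh_v+R\fh)$, and this group has index at most $R^3$ in $P$. Hence $[G:U_v]\ll R^3$.

Since the order of $t$ is prime to $\ell$, averaging over $\Ad\langle t\rangle$ projects $\fh$ onto $\fz$ and $\fh_v$ onto $\fz_v$. Therefore $\fz\cap(\fh_v+R\fh)=\fz_v+R\fz$ and $\fz\cap R\fh=R\fz$. Applying Lemma \ref{lie} again, we get
\begin{equation}\label{index}
Z\cap U_v=\exp(\fz_v+R\fz),\qquad [Z:Z\cap U_v]=R^{b(v)}.
\end{equation}

\smallskip
\noindent\emph{Step 3: the vectors with $b(v)=b$ give only $O(R^{b-1})$ lattices $\fz_v+R\fz$.}
Fix a basis $X_1,\dots,X_r$ of $\fz$, where $r\le6$. By Nakayama's lemma, there is a set $I$ of $b$ indices such that the $X_iv$, $i\in I$, form a basis of the $\Z_\ell$-module $\fz v$. Write
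\[
X_jv=\sum_{i\in I}y_{ij}X_iv\qquad(j\notin I),
\]
with $y_{ij}\in\Z_\ell$. The elements $X_j-\sum_iy_{ij}X_i$ span $\fz_v$. So $I$ and $(y_{ij})\bmod R$ determine $\fz_v+R\fz$.

Choose a non-zero $b\times b$ minor of the matrix with columns $X_iv$, $i\in I$. There are $O(1)$ choices of $I$ and of the minor. For each choice, Cramer's rule expresses the $y_{ij}$ as ratios of forms of degree $b$ in $v$. The point $v$ lies on $\Sigma_b$, which is cut out by minors of bounded degree and has dimension at most $b-1$. By B\'ezout's theorem, $(y_{ij})$ therefore lies on one of $O(1)$ irreducible varieties of degree $O(1)$ and dimension at most $b-1$, in an affine space of dimension at most $9$. The claim now follows from Lemma \ref{count}.

\smallskip
\noindent\emph{Step 4: the weights.}
For each $b\in\{1,2,3\}$, choose $O(R^{b-1})$ vectors with $b(v)=b$ representing all the lattices of Step 3. Call the chosen vectors $v_i$, and put
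\[
U_i=U_{v_i},\qquad Z_i=Z\cap U_i,\qquad w_i=R^{-b(v_i)}=[Z:Z_i]^{-1}.
\]
Then $\sum_iw_i\ll1/R$.

If $u\in\mathcal D$, then by Lemma \ref{slice}(i) we have $\log u\in\fz_v$ for some non-zero $v\in W_0$. So \eqref{index} gives $\mathcal D\subseteq\bigcup_iZ_i$. The set $\mathcal D$ is stable under conjugation by $Z$, since $Z$ preserves $W$. Integrating against the Haar probability measure of $Z$, we find for $u\in\mathcal D$ that
\[
1\le\sum_i\int_Z\mathbf 1_{Z_i}(z^{-1}uz)\,dz=\sum_iw_i\Fix(u,Z/Z_i).
\]
The map $zZ_i\mapsto zU_i$ embeds $Z/Z_i$ in $G/U_i$. Its image is fixed pointwise by $t$, because $t$ commutes with $Z$ and lies in $U_i$. Hence $\Fix(u,Z/Z_i)\le\Fix(tu,G/U_i)$, which proves the theorem. \qed

\section{Counting the primes with a shared Frobenius field}

\subsection{Preliminaries}

We need a standard smoothed prime ideal theorem; see \cite{FSW} for a Chebotarev theorem under the same hypothesis. For a number field $L$ with von Mangoldt function $\Lambda_L$, put
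\[
\Psi_L(y):=\sum_{\mathfrak a}\Lambda_L(\mathfrak a)\,\omega(\Nr\mathfrak a/y),\qquad\omega(r):=re^{-r}.
\]

\begin{lemma}\label{pit}
Under $Z(\theta)$, we have $\Psi_L(y)=y+O\bigl(y^\theta\log(3|d_L|)\bigr)$ for all $L$ and all $y\ge1$.
\end{lemma}

\begin{proof}
By Mellin inversion,
\[
\Psi_L(y)=-\frac1{2\pi i}\int_{\Re s=2}\frac{\zeta_L'}{\zeta_L}(s)\,\Gamma(s+1)\,y^s\,ds .
\]
Move the contour to $\Re s=-1/2$, where the functional equation gives $\zeta_L'/\zeta_L(s)\ll\log|d_L|+n_L\log(|\Im s|+2)$. The pole at $1$ contributes $y$, and the point $0$ contributes $O(n_L)$. There are $O(\log|d_L|+n_L\log(|T|+2))$ non-trivial zeros with $|\Im s-T|\le1$ \cite[Lemma 5.4]{LO}, and at each of them $|y^s|\le y^\theta$. The lemma follows from the exponential decay of $\Gamma$ in vertical strips.
\end{proof}

\begin{proposition}\label{key}
Assume $Z(\theta)$, and let $E_1,E_2$ be as in Theorem \ref{main}. For all real $x\ge2$ and $R\ge1$,
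\[
\cF(x)\log x\ll \frac xR+R^2x^\theta(Q+n_K\log R).
\]
\end{proposition}

\begin{proof}
We may take $R$ to be a power of $\ell$. Apply Theorem \ref{majorant} to the image $G$ of $\rho$. Let $M$ and $L_i$ be the extensions of $K$ corresponding to $H$ and $U_i$.

The extension $M/K$ is Galois, of degree $d\ll R^6$. The product $\mathfrak n$ of the primes of $K$ that ramify in it has norm at most $\ell^{n_K}N_1N_2$. At a prime $\mathfrak P$ with ramification index $e$, the exponent of the different is at most $e-1+v_{\mathfrak P}(e)$ \cite[\S1]{Se81}. Since $e\mid d$, the different divides $d\,\mathfrak n\,\mathcal O_M$. Therefore
\begin{equation}\label{disc}
\frac{\log|d_{L_i}|}{[L_i:K]}\le\frac{\log|d_M|}{d}\le\log|d_K|+\log\Nr\mathfrak n+n_K\log d\ll Q+n_K\log R .
\end{equation}

Let $\mathcal S$ be the set of good degree one primes $\fp\nmid\ell$ at which the Frobenius fields agree. For $\fp\in\mathcal S$, the integer $\Fix(\rho(\Frob_\fp),G/U_i)$ counts the primes of $L_i$ above $\fp$ that have the same norm as $\fp$. Combining Lemma \ref{frob}, Theorem \ref{majorant}, Lemma \ref{pit}, and \eqref{disc}, we obtain for $y\ge1$
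\[
\sum_{\substack{\fp\in\mathcal S\\ y/2<\Nr\fp\le y}}\log\Nr\fp\ \ll\ \sum_iw_i\Psi_{L_i}(y)\ \ll\ \frac1R\Bigl(y+R^3y^\theta(Q+n_K\log R)\Bigr).
\]
Summing over $y=x/2^k\ge1$ gives the required bound for the primes of $\mathcal S$ with $\sqrt x<\Nr\fp\le x$. Every other prime counted by $\cF(x)$ lies above $\ell$ or above a rational prime $p\le\sqrt x$. There are $O(n_K\sqrt x/\log x)$ such primes, and this is acceptable because $\theta\ge1/2$.
\end{proof}

\subsection{Proof of parts (i) and (ii) of Theorem \ref{main}}

Assume $Z(\theta)$, let $x\ge Q^{1/(1-\theta)}$, and put $\mathcal L=Q+n_K\log x$. If $x^{1-\theta}\ge\mathcal L$, take $R=(x^{1-\theta}/\mathcal L)^{1/3}$ in Proposition \ref{key}. As $R\le x$, both terms are at most $x^{(2+\theta)/3}\mathcal L^{1/3}$. If $x^{1-\theta}<\mathcal L$, take $R=1$. The bound is then $x+x^\theta Q\le2x\le2x^{(2+\theta)/3}\mathcal L^{1/3}$. In either case,
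\[
\cF(x)\ll\frac{x^{(2+\theta)/3}\mathcal L^{1/3}}{\log x}.
\]
The choices $\theta=7/8$ and $\theta=1/2$ give (i) and (ii). \qed

\subsection{Proof of part (iii) of Theorem \ref{main}}

Here implied constants may depend on $E_1,E_2,K,\varepsilon$. For large $x$, choose a prime $q\equiv1\pmod{12}$ with $2\sqrt x<q\le4\sqrt x$. If $\fp\in\mathcal P(x,q)$, then $\Frob_\fp$ is not scalar on $E_j[q]$. Otherwise $q^2$ would divide $4\Nr\fp-a_\fp(E_j)^2$, which lies in $(0,4x]$.

Let $\eta$ run over the $(q-1)/12$ characters of $\F_q^\times$ that are trivial on the twelfth roots of unity. The associated principal series character of $\PGL_2(\F_q)$ is $\chi_\eta(\gamma)=\sum\eta(\lambda/\lambda')$. This sum is over the lines in $\F_q^2$ stable under $\gamma$, and $\lambda,\lambda'$ are the eigenvalues of a lift of $\gamma$ on the line and on the quotient. The character $\chi_\eta$ is irreducible unless $\eta^2=1$, and $|\chi_\eta(\gamma)|\le2$ for $\gamma\ne1$. Put
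\[
\Phi(\gamma_1,\gamma_2):=\sum_{\chi\text{ irreducible}}\chi(\gamma_1)\overline{\chi(\gamma_2)}+\sum_\eta\chi_\eta(\gamma_1)\overline{\chi_\eta(\gamma_2)}.
\]
The first sum vanishes unless $\gamma_1$ and $\gamma_2$ are conjugate. In that case it is the order of the centralizer of $\gamma_1$, which is at least $q-1$. The second sum is $(q-1)/12$ times the number of pairs of stable lines whose ratios $\lambda/\lambda'$ agree up to a twelfth root of unity. In particular, both sums are non-negative.

Suppose that the Frobenius fields agree at $\fp\in\mathcal P(x,q)$, and take $\xi$ from Lemma \ref{frob}(ii). If $\xi=\pm1$, then $\gamma_1(\fp)$ and $\gamma_2(\fp)$ are conjugate, because non-scalar $2\times2$ matrices with the same characteristic polynomial are conjugate. Otherwise the common field is $\Q(i)$ or $\Q(\sqrt{-3})$, in which $q$ splits. The eigenvalues then lie in $\F_q$, and the two ratios $\pi_\fp(E_j)/\overline{\pi_\fp(E_j)}$ differ by the factor $\xi^2$. In both cases $\Phi(\gamma_1(\fp),\gamma_2(\fp))\ge(q-1)/12$.

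Now sum $\Phi$ over $\mathcal P(x,q)$. The at most four terms with $\chi(1)=1$ or $\eta^2=1$ contribute $O(x)$. By SRC, each of the other $O(q)$ terms contributes $O(x^{1/2+\varepsilon})$. Only $O(\sqrt x)$ good primes of norm at most $x$ lie outside $\mathcal P(x,q)$. Hence
\[
\cF(x)\ll x/q+x^{1/2+\varepsilon}\ll x^{1/2+\varepsilon},
\]
as claimed. \qed

\section{An effective isogeny criterion}\label{sec-criterion}

Under GRH, two non-isogenous elliptic curves over $\Q$ have different traces at some prime $p\ll(\log N_1N_2)^2$; this goes back to Serre (see \cite{MW}). Proposition \ref{key} shows that, in a range of the same order, curves that are not potentially isogenous already have different Frobenius fields at most primes.

\begin{corollary}\label{criterion}
There is an absolute, effectively computable constant $C$ with the following property. Let $E_1,E_2$ be elliptic curves over a number field $K$, with $E_1$ without CM. Let $0<\varepsilon\le1/2$ and
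\[
x\ge C\bigl(Q\,\varepsilon^{-3}\log(1/\varepsilon)\bigr)^8 .
\]
Then $E_1$ and $E_2$ are potentially isogenous if and only if $\cF(x)\ge\varepsilon\,\pi_K(x)$. Under GRH, the exponent $8$ may be replaced by $2$.
\end{corollary}

\begin{proof}
Let $\theta$ be $7/8$ or $1/2$, respectively, and put $y=x/8$. For large $C$, Lemma \ref{pit} gives $\Psi_K(y)\ge y/2$ and $\Psi_K(2y)\le4y$. For $r\ge8$ we have $\omega(r)\le2e^{-4}\omega(r/2)$. So the ideals of norm greater than $x$ contribute at most $8e^{-4}y<y/4$ to $\Psi_K(y)$. As $\omega\le1$, it follows that
\begin{equation}\label{lower}
\pi_K(x)\log x\ge\sum_{\Nr\mathfrak a\le x}\Lambda_K(\mathfrak a)\ge\frac x{32}.
\end{equation}

If the curves are potentially isogenous, then $E_1$ is isogenous to a quadratic twist of $E_2$, and the Frobenius fields agree at every good prime. At most $2Q$ primes are not good, so \eqref{lower} gives $\cF(x)\ge\pi_K(x)/2$ for large $C$.

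If they are not potentially isogenous, apply Proposition \ref{key} with $R=B/\varepsilon$, where $B\ge2$. It gives
\[
\cF(x)\log x\ll\varepsilon x\left(\frac1B+\frac{B^2\log B}{C^{1-\theta}}\right).
\]
Taking first $B$ and then $C$ large enough, we conclude from \eqref{lower} that $\cF(x)<\varepsilon\,\pi_K(x)$.
\end{proof}

{\small
\begin{thebibliography}{99}

\bibitem{BP} S. Baier and V. M. Patankar, \emph{Applications of the square sieve to a conjecture of Lang and Trotter for a pair of elliptic curves over the rationals}, Springer Proc. Math. Stat. 251 (2018), 39--57.

\bibitem{Be} J. Bella\"iche, \emph{Th\'eor\`eme de Chebotarev et complexit\'e de Littlewood}, Ann. Sci. \'Ec. Norm. Sup\'er. 49 (2016), 579--632.

\bibitem{Bo} N. Bourbaki, \emph{Lie groups and Lie algebras, Chapters 1--3}, Springer, 1989.

\bibitem{CFM} A. C. Cojocaru, E. Fouvry, and M. R. Murty, \emph{The square sieve and the Lang--Trotter conjecture}, Canad. J. Math. 57 (2005), 1155--1177.

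\bibitem{CHW} A. C. Cojocaru, A. Hinz, and T. Wang, \emph{Quantitative upper bounds related to an isogeny criterion for elliptic curves}, arXiv:2404.12466.

\bibitem{CT} Cureton and Thorner, \emph{Report: A quasi-Riemann hypothesis for Dedekind zeta functions}, Axiom Math preprint, hexagon:2610.00200 (2026).

\bibitem{FSW} C. Frei, E. Sofos, and M. Widmer, \emph{Some applications of the quasi-Riemann hypothesis to class groups and small generators of number fields}, arXiv:2610.18491.

\bibitem{GK} J. Gonz\'alez-S\'anchez and B. Klopsch, \emph{Analytic pro-$p$ groups of small dimensions}, J. Group Theory 12 (2009), 711--734.

\bibitem{Kh} E. I. Khukhro, \emph{$p$-automorphisms of finite $p$-groups}, Cambridge University Press, 1998.

\bibitem{KPR} M. Kulkarni, V. M. Patankar, and C. S. Rajan, \emph{Locally potentially equivalent two dimensional Galois representations and Frobenius fields of elliptic curves}, J. Number Theory 164 (2016), 87--102.

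\bibitem{LO} J. C. Lagarias and A. M. Odlyzko, \emph{Effective versions of the Chebotarev density theorem}, in Algebraic number fields, Academic Press, 1977, 409--464.

\bibitem{Liu} B. Liu, \emph{Zero-free half-planes for Hecke $L$-functions over number fields and Quasi-Riemann Hypothesis}, arXiv:2610.26835.

\bibitem{Lo} D. Lombardo, \emph{An explicit open image theorem for products of elliptic curves}, J. Number Theory 168 (2016), 386--412.

\bibitem{MW} J. Mayle and T. Wang, \emph{On the effective version of Serre's open image theorem}, arXiv:2109.08656.

\bibitem{MMS} M. R. Murty, V. K. Murty, and N. Saradha, \emph{Modular forms and the Chebotarev density theorem}, Amer. J. Math. 110 (1988), 253--281.

\bibitem{MMW} M. R. Murty, V. K. Murty, and P.-J. Wong, \emph{The Chebotarev density theorem and the pair correlation conjecture}, J. Ramanujan Math. Soc. 33 (2018), 399--426.

\bibitem{Oe} J. Oesterl\'e, \emph{R\'eduction modulo $p^n$ des sous-ensembles analytiques ferm\'es de $\Z_p^N$}, Invent. Math. 66 (1982), 325--341.

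\bibitem{OAI} OpenAI, \emph{The Quasi-Riemann Hypothesis: A Zero-Free Half-Plane $\Re s>7/8$}, preprint, 2026.

\bibitem{Se72} J.-P. Serre, \emph{Propri\'et\'es galoisiennes des points d'ordre fini des courbes elliptiques}, Invent. Math. 15 (1972), 259--331.

\bibitem{Se81} J.-P. Serre, \emph{Quelques applications du th\'eor\`eme de densit\'e de Chebotarev}, Publ. Math. IH\'ES 54 (1981), 123--201.

\bibitem{Wo} P.-J. Wong, \emph{Refinements of strong multiplicity one for $\GL(2)$}, Math. Res. Lett. 29 (2022), 559--598.

\end{thebibliography}
}

\end{document}
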